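\documentclass[10pt]{amsart}
\usepackage[totalwidth=440pt, totalheight=640pt]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\UR}{\mathrm{UR}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Galmot}{{\mathcal{G}}{\mathrm{al}}_{\mathrm{mot}}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
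\newcommand{\tR}{\widetilde{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[Weight operator]{Motivic Galois groups of 1-motives and the weight operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{1-motives, motivic Galois group, unipotent radical, Mumford-Tate group, Poincar\'e torsor}

\begin{abstract}
We give a short proof of the formula of Bertolin and Philippon for the dimension of the unipotent radical of the motivic Galois group of a 1-motive $M$, including the structure theorem for this radical on which their formula rests. The Hodge structure of $M$ is conjugate to the split one by a unipotent matrix, whose logarithm consists of the logarithms of the points occurring in the formula. The radical is then obtained by linear algebra from the conjugate of the weight operator.
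\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed subfield of $\CC$ and let $M=[u:\ZZ^n\to G]$ be a 1-motive over $K$, where $G$ is an extension of an abelian variety $A$ by $\GG_m^s$. If $\cP$ is the Poincar\'e torsor on the product of $A$ and its dual $A^*$, then $M$ is given by points
\[
P=(P_1,\dots,P_n)\in A^n(K),\qquad Q=(Q_1,\dots,Q_s)\in A^{*s}(K),\qquad R_{i,k}\in\cP_{P_i,Q_k}(K).
\]
Namely, $G$ is the fibre product over $A$ of the $\cP|_{A\times\{Q_k\}}$, and $u$ maps the $i$-th basis vector to $R_i=(R_{i,1},\dots,R_{i,s})$.

Let $B$ be the smallest abelian sub-variety of $A^n\times A^{*s}$ containing a positive multiple of $(P,Q)$. As in \cite{BP} we work up to isogeny, and so we assume $(P,Q)\in B$. Write $\gamma_i:B\to A$ and $\gamma_k^*:B\to A^*$ for the projections. The Weil pairing defines a Lie bracket $B\otimes B\to\GG_m^{ns}$, whose image generates a sub-torus $Z'(1)$. The $\GG_m^{ns}$-torsor
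\begin{equation}\label{eq:L}
\cL=\big((\gamma_i,\gamma_k^*)^*\cP^{\otimes 2}\big)_{i,k}
\end{equation}
over $B$ is canonically trivial modulo $Z'(1)$ (Lemma \ref{lem:t}). Hence its point $\tR=(R_{i,k}^{\otimes2})_{i,k}$ gives a point $t=(t_{i,k})$ of $\GG_m^{ns}$, well defined modulo $Z'(1)$. Let $Z(1)$ be the smallest sub-torus containing $Z'(1)$ and a positive power of $t$.

The main theorem of Bertolin and Philippon \cite[(4.1), Theorems 4.2 and 4.7]{BP} computes from these data the dimension of the unipotent radical $\UR(M)$ of the motivic Galois group $\Galmot(M)$:
\begin{equation}\label{eq:main}
\dim\UR(M)=2\dim B+\dim Z'(1)+\dim (Z/Z')(1),
\end{equation}
where the last two terms are as follows.
\begin{itemize}
\item Put $\beta_{i,k}=\gamma_i^t\circ\gamma_k^*$. The dimension of $Z'(1)$ is the rank, and its space of equations is the kernel, of
\begin{equation}\label{eq:f}
f:\QQ^{ns}\longrightarrow\Hom(B,B^*)\otimes\QQ,\qquad \alpha\longmapsto\sum_{i,k}\alpha_{i,k}(\beta_{i,k}+\beta_{i,k}^t).
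\end{equation}
\item The dimension of $(Z/Z')(1)$ is the rank, and the space of equations of $Z(1)$ is the kernel, of
\begin{equation}\label{eq:ell}
\ell:\ker f\longrightarrow\CC/2\ii\pi\QQ,\qquad\alpha\longmapsto\sum_{i,k}\alpha_{i,k}\log t_{i,k}.
\end{equation}
\end{itemize}

The difficulty lies in \eqref{eq:main}. In \cite{BP} it comes, through \cite[Lemma 3.5]{BPSS}, from Bertolin's structure theorem \cite[Th\'eor\`eme 0.1]{B03}, which realizes $\Lie\UR(M)$ as an extension of $B$ by $Z(1)$ by means of biextensions, $\Sigma$-torsors and Lie algebras in a tannakian category. Jossen \cite{J} constructs this semi-abelian variety more directly, and then compares its Hodge realization with the Lie algebra of the Mumford-Tate group. Eskandari \cite{E} treats three-step filtrations in any tannakian category, and characterizes the analogue of $Z/Z'$ by an Ext group in the category generated by the object.

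Our aim is to prove all the assertions above (Theorems \ref{thm:Z'}, \ref{thm:Z} and \ref{thm:UR}) without these results. We construct no auxiliary semi-abelian variety and compute no extension class. The Hodge structure of $M$ is conjugate to the split one by an explicit unipotent matrix $g$, and for the weight operator $D=\diag(0,1,2)$ one finds
\begin{equation}\label{eq:key}
g^{-1}Dg=\begin{pmatrix}0&0&0\\ \log P&1&0\\ \frac{1}{2\ii\pi}\log t&\log Q&2\end{pmatrix}.
\end{equation}
This matrix is a complex point of the rational Lie algebra $\Lie\Galmot(M)$, which forces the radical to contain the homology of $B$ and of $Z(1)$. The opposite inclusion follows from one bracket with $D$. Apart from standard facts on abelian varieties and the definition of tannakian groups, we only use two classical results of Deligne, stated in Subsection \ref{sub:motives}.

Several ingredients are borrowed. Heisenberg matrices are used for Mumford-Tate groups of 1-motives in \cite{B02}, and for the Poincar\'e torsor by Bertrand and Edixhoven \cite{BE}; see also the related classification of special sub-varieties by Gu and Huang \cite{GH}. The space $E$ of Lemma \ref{lem:upper} is a concrete form of the extension by which Deligne characterizes the radical in the appendix of \cite{J} (see also \cite{EM}), and the use of $M^n\oplus M^{*s}$ in that lemma is suggested by Jossen's construction. The fact that the part of weight $-1$ determines the derived algebra appears in \cite{B03} and \cite[Theorem A(d)]{E}. Finally, Theorems \ref{thm:Z'} and \ref{thm:Z} are the easy part, and their proofs are those of \cite{BP} written in homology. The simplification comes from \eqref{eq:key} and from its use in Section \ref{sec:UR}.

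\section{Notations}

We set $\ee(z)=e^{2\ii\pi z}$, and apply exponentials entry by entry to elements of $\CC^s$ and $\CC^{ns}$. Homology has rational coefficients unless otherwise stated. A subspace $Z\subseteq\QQ^{ns}$ corresponds to the sub-torus $Z(1)=\ee(Z_\CC)$ of $\GG_m^{ns}$, whose space of equations is the orthogonal $Z^\perp\subseteq\QQ^{ns}$.

\subsection{Abelian varieties}\label{sub:av}

We follow \cite[\S\S 2.4, 2.5]{BL}. Let $\Lambda,\Lambda^*$ be the period lattices of $A,A^*$, and put $H=\Lambda\otimes\QQ$, $H^*=\Lambda^*\otimes\QQ$. Then $H^*_\RR=\Lie A^*_\CC$ is the space of antilinear forms on $H_\RR=\Lie A_\CC$, and the Weil pairing $\langle x,y\rangle=\mathrm{Im}\,y(x)$ is a perfect pairing between $\Lambda$ and $\Lambda^*$. Transposes are adjoints for this pairing. Since biduality is given by $x(y)=\overline{y(x)}$, a morphism $\beta:B\to B^*$ satisfies
\begin{equation}\label{eq:transpose}
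\langle b',\beta^tb\rangle=-\langle b,\beta b'\rangle .
\end{equation}

The Poincar\'e torsor is the quotient of $H_\RR\times H^*_\RR\times\CC^\times$ by the action
\[
(x,y,v)\longmapsto\big(x+\lambda,\;y+\mu,\;v\,e^{\pi(\overline{\mu(x)}+y(\lambda)+\mu(\lambda))}\big),\qquad(\lambda,\mu)\in\Lambda\times\Lambda^*,
\]
rigidified by the point $(0,0,1)$. We use the fibre coordinate $w=v\,e^{-\pi\overline{y(x)}}$, which is holomorphic when $y$ is fixed. In this coordinate the action reads
\begin{equation}\label{eq:w}
(x,y,w)\longmapsto\big(x+\lambda,\;y+\mu,\;w\,\ee(\langle\lambda,y\rangle)\big).
\end{equation}

\subsection{1-motives}\label{sub:motives}

The Hodge realization of $M$ is $V=V_\ZZ\otimes\QQ$, where
\[
V_\ZZ=\{(a,r)\in\ZZ^n\times\Lie G_\CC\;:\;\exp_G(r)=u(a)\},
\]
with $\W_{-1}=\HH_1(G)$, $\W_{-2}=\HH_1(\GG_m^s)$ and $F^0=\ker(V_\CC\to\Lie G_\CC)$. We need the following two facts.

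\smallskip
\noindent\textbf{(A)} \emph{Deligne's bigrading} \cite[Theorem 2.13]{CKS}. A mixed Hodge structure $V$ has a unique bigrading $V_\CC=\bigoplus I^{a,b}$ such that
\[
\W_m=\bigoplus_{a+b\le m}I^{a,b},\qquad F^m=\bigoplus_{a\ge m}I^{a,b},\qquad \overline{I^{b,a}}\equiv I^{a,b}\mod\bigoplus_{a'<a,\;b'<b}I^{a',b'}.
\]
It is functorial and compatible with tensor products and duals. Let $h(z_1,z_2)$ act on $I^{a,b}$ by $z_1^{-a}z_2^{-b}$. A rational subspace whose complexification is stable under $h$ inherits the bigrading, and so it is a mixed Hodge sub-structure.

\smallskip
\noindent\textbf{(B)} \emph{Deligne's equivalence} \cite[(10.1.3)]{D74}. The functor $M\mapsto V_\ZZ$ is an equivalence between complex 1-motives and torsion free mixed Hodge structures of type $\{(0,0),(-1,0),(0,-1),(-1,-1)\}$ with polarizable $\mathrm{Gr}^\W_{-1}$. Hence any mixed Hodge sub-structure of the rational realization of a 1-motive over $K$ is the realization of a sub-1-motive $[X'\to G']$. The latter is defined over $K$, because $G'$ is the Zariski closure of its torsion points.

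\subsection{Motivic Galois groups}\label{sub:galois}

By a category of motives we mean any tannakian category $\cT$ over $\QQ$ with the following structure. The Hodge realization of 1-motives over $K$ factors into an additive functor to $\cT$ and an exact faithful tensor functor from $\cT$ to mixed Hodge structures. In $\cT$, the 1-motive $[\ZZ\to0]$ is the unit object and the Cartier dual $M^*$ is isomorphic to $\underline{\Hom}(M,\GG_m)$. The usual choice is the category of mixed realizations \cite{D89}; see \cite[\S10.2]{D74} for the duality. One may also take mixed Hodge structures themselves, and then $\Galmot(M)$ below is the Mumford-Tate group $\MT(M)$.

Let $\Galmot(M)\subseteq\mathrm{GL}(V)$ be the tannakian group of $M$ in $\cT$. It preserves $\W_\bullet$. Its complex points contain the image of $h$, since by (A) each $h(z_1,z_2)$ is a tensor automorphism of the fibre functor. The object $\mathrm{Gr}^\W M$ is semi-simple, by (B) and Poincar\'e reducibility. Therefore $\UR(M)$ is the subgroup acting trivially on $\mathrm{Gr}^\W V$.

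Restricting $u$ to $N\ZZ^n$ and pushing $G$ out by the $N$-th power map of $\GG_m^s$ does not change $M$ up to isomorphism in $\cT$, and replaces $(P,Q)$ with $(NP,NQ)$. This justifies our assumption $(P,Q)\in B$.

\section{The Hodge realization in terms of matrices}\label{sec:matrices}

Let $\fn$ be the Lie algebra of the endomorphisms of $\QQ^n\oplus H\oplus\QQ^s$ of the form
\[
(x,y,z):=\begin{pmatrix}0&0&0\\ x&0&0\\ z&y&0\end{pmatrix}.
\]
Here $x=(x_i)\in H^n$ acts by $a\mapsto\sum_i a_ix_i$, the block $y=(y_k)\in H^{*s}$ acts by $\lambda\mapsto(\langle\lambda,y_k\rangle)_k$, and $z\in\QQ^{ns}$ acts by $a\mapsto(\sum_i a_iz_{i,k})_k$. Thus $\fn=\fn_1\oplus\fn_2$, where $\fn_1=\HH_1(A^n\times A^{*s})$ consists of the blocks $(x,y)$ and $\fn_2=\QQ^{ns}$ of the blocks $z$. The subspace $\fn_2$ is central in $\fn$, and the bracket $\fn_1\times\fn_1\to\fn_2$ is
\begin{equation}\label{eq:bracket}
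[(x,y),(x',y')]=yx'-y'x=\big(\langle x'_i,y_k\rangle-\langle x_i,y'_k\rangle\big)_{i,k}.
\end{equation}
We put $\fb=\HH_1(B)\subseteq\fn_1$.

The split Hodge structure $\QQ^n\oplus H\oplus\QQ(1)^s$ is given by
\[
h_0(z_1,z_2)=\diag\big(1,\,h_A(z_1,z_2),\,z_1z_2\big),
\]
where $h_A$ defines the Hodge structure of $H$. Conjugation by $h_0$ is scalar on $\fn_2$. On $\fn_1$ it gives the Hodge structure of $\HH_1(A^n\times A^{*s})$, because the Weil pairing identifies $H^*$ with $\Hom(H,\QQ(1))$. So \emph{a subspace of $\fn_1$ has $h_0$-stable complexification if and only if it is the homology of an abelian sub-variety of $A^n\times A^{*s}$}.

Choose a logarithm $(p,q)\in\fb_\RR=\Lie B_\CC$ of $(P,Q)$. Choose $\tau\in\CC^{ns}$ such that $R_{i,k}$ has coordinates $(p_i,q_k,\ee(\tau_{i,k}))$ in \eqref{eq:w}. We regard $p$ and $q$ as real blocks, and set
\begin{equation}\label{eq:g}
\theta=\tau-\tfrac12\,qp,\qquad g=\exp(p,q,\theta)=\begin{pmatrix}1&0&0\\ p&1&0\\ \tau&q&1\end{pmatrix}.
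\end{equation}

\begin{lemma}\label{lem:h}
One can identify $V$ with $\QQ^n\oplus H\oplus\QQ^s$ in such a way that $\W_{-1}=H\oplus\QQ^s$, $\W_{-2}=\QQ^s$ and $h=g^{-1}h_0\,g$.
\end{lemma}

\begin{proof}
By \eqref{eq:w}, $G(\CC)$ is the quotient of $\Lie A_\CC\times(\CC^\times)^s$ by the subgroup of the points $(\lambda,\ee(q\lambda))$, $\lambda\in\Lambda$. (The group laws agree, since they differ by a holomorphic map $A\times A\to\GG_m^s$ equal to $1$ at the origin.) So we may write $\Lie G_\CC=\Lie A_\CC\times\CC^s$, where $\exp_G(x,z)$ is the class of $(x,\ee(z))$. The logarithms of $u(a)$ are then the vectors
\[
(pa+\lambda,\;\tau a+q\lambda+m),\qquad\lambda\in\Lambda,\ m\in\ZZ^s.
\]
The coordinates $(a,\lambda,m)$ identify $V_\ZZ$ with $\ZZ^n\oplus\Lambda\oplus\ZZ^s$, with the stated weight filtration. The map $V_\CC\to\Lie G_\CC$ is $g$ followed by the projection onto $(H_\CC/H^{0,-1})\oplus\CC^s$. Hence $F^0=g^{-1}(\CC^n\oplus H^{0,-1})$, and the bigrading
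\[
I^{0,0}=g^{-1}\CC^n,\qquad I^{-1,0}=g^{-1}H^{-1,0},\qquad I^{0,-1}=g^{-1}H^{0,-1},\qquad I^{-1,-1}=\CC^s
\]
splits both filtrations. All blocks of $g^{-1}$ are real except the corner. Thus $\overline{I^{-1,0}}=I^{0,-1}$ and $\overline{I^{0,0}}\equiv I^{0,0}$ modulo $I^{-1,-1}$, so this is the bigrading of (A).
\end{proof}

\section{Study of the tori $Z'(1)$ and $Z(1)$}\label{sec:tori}

\subsection{Equations of the torus $Z'(1)$}

Up to sign, the Hodge realization of the Lie bracket $B\otimes B\to\GG_m^{ns}$ is the restriction of \eqref{eq:bracket} to $\fb$ (compare \cite[(3.6)]{BP}). So the definition of $Z'(1)$ reads
\[
Z'=[\fb,\fb].
\]

\begin{theorem}\label{thm:Z'}
We have $Z'^\perp=\ker f$. In particular $\dim Z'(1)$ is the rank of the family $(\beta_{i,k}+\beta_{i,k}^t)_{i,k}$.
\end{theorem}

\begin{proof}
For $b,b'\in\fb$, formulas \eqref{eq:bracket} and \eqref{eq:transpose} give
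\[
[b,b']_{i,k}=\langle b',\beta_{i,k}b\rangle-\langle b,\beta_{i,k}b'\rangle=\langle b',(\beta_{i,k}+\beta_{i,k}^t)b\rangle .
\]
Hence $\sum_{i,k}\alpha_{i,k}[b,b']_{i,k}=\langle b',f(\alpha)b\rangle$, which vanishes identically if and only if $f(\alpha)=0$.
\end{proof}

\subsection{Equations of the torus $Z(1)$}

In \cite{BP} the torsor \eqref{eq:L} is denoted by $i^*d^*\mathcal B$, and the class of $t$ by $\pi(pr_*\tR)$. We show that this class is given by the corner of $\log g$.

\begin{lemma}\label{lem:t}
The torsor $\cL/Z'(1)$ has a unique trivialization compatible with its rigidification at the origin. This trivialization maps $\tR$ to the class of $\ee(2\theta)$.
\end{lemma}

\begin{proof}
Uniqueness holds because $B$ is complete. On $\cP^{\otimes2}$ consider the fibre coordinate
\[
c=w^2\,\ee(-\langle x,y\rangle)=v^2\,e^{-2\pi\,\mathrm{Re}\,y(x)}.
\]
By \eqref{eq:w}, the period $(\lambda,\mu)$ multiplies $c$ by $\ee(\langle\lambda,y\rangle-\langle x,\mu\rangle)$. We get a fibre coordinate $(c_{i,k})$ on $\cL$ above each $b\in\Lie B_\CC$, which a period $b'$ of $B$ multiplies by $\ee([b,b'])\in Z'(1)$. So it trivializes $\cL/Z'(1)$.

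For $b=(x,y)$ we have $[b,\ii b]_{i,k}=-2\,\mathrm{Re}\,y_k(x_i)$, where $\ii b$ is taken in $\Lie B_\CC$. Therefore $(c_{i,k})$ and $(v_{i,k}^2)$ agree modulo $Z'(1)$, and the trivialization is holomorphic, hence algebraic. Its value at $\tR$ is $\ee(2\tau-qp)=\ee(2\theta)$.
\end{proof}

We may thus take $t=\ee(2\theta)$, and the definition of $Z(1)$ reads: $Z$ is the smallest subspace $Y$ of $\fn_2$ such that
\begin{equation}\label{eq:Z}
[\fb,\fb]\subseteq Y\qquad\text{and}\qquad\theta\in\fn_2+Y_\CC .
\end{equation}

\begin{theorem}\label{thm:Z}
We have $Z^\perp=\ker\ell$. In particular the dual $Z'^\perp/Z^\perp$ of $Z/Z'$ is isomorphic to the image of $\ell$ in $\CC/2\ii\pi\QQ$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:Z'}, the conditions \eqref{eq:Z} mean that each $\alpha\in Y^\perp$ lies in $\ker f$ and satisfies $\sum_{i,k}\alpha_{i,k}\theta_{i,k}\in\QQ$. This says exactly that $Y^\perp\subseteq\ker\ell$.
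\end{proof}

\begin{remark}
In \cite{BP} these two theorems are stated over an arbitrary subfield of $\CC$, with $Z'$ and $Z$ required to be Galois stable. This case follows from ours. Indeed $B$, the bracket and the class of $t$ are defined over the base field, so the smallest tori computed over its algebraic closure are already Galois stable.
\end{remark}

\section{Computation of the Lie algebra of the unipotent radical}\label{sec:UR}

Put $\fg=\Lie\Galmot(M)$ and $\fu=\Lie\UR(M)=\fg\cap\fn$. Put also $\fh=\fb\oplus Z$, which is a Lie sub-algebra of $\fn$ because $[\fb,\fb]\subseteq Z$.

\begin{theorem}\label{thm:UR}
In the coordinates of Lemma \ref{lem:h} we have $\Lie\UR(M)=\HH_1(B)\oplus Z$. In particular
\[
\dim\UR(M)=2\dim B+\dim Z(1)=2\dim B+\mathrm{rank}\,f+\mathrm{rank}\,\ell .
\]
\end{theorem}

The dimension formula follows from the equality $\fu=\fh$ and Theorems \ref{thm:Z'} and \ref{thm:Z}. We prove this equality in two lemmas.

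By \eqref{eq:Z} there is $r\in\fn_2$ with $\theta-r\in Z_\CC$. The rational change of coordinates $\exp(r)$ of $V$ commutes with $\fn$, so it changes neither $\fu$ nor $\fh$, and it replaces $\theta$ with $\theta-r$ in Lemma \ref{lem:h}. Hence we may assume
\[
\log g=(p,q,\theta)\in\fh_\CC .
\]
In these coordinates let $D=\diag(0,1,2)$ be the derivative of $z\mapsto h_0(z,z)$ at $z=1$. Then
\begin{equation}\label{eq:adD}
[D,(x,y,z)]=(x,y,2z).
\end{equation}

\begin{lemma}\label{lem:upper}
$\fu\subseteq\fh$.
\end{lemma}

\begin{proof}
Let $E=\QQ\,(D-1)+\fh\subseteq\End(V)$. Conjugation by $h_0$ fixes $D$ and preserves $\fh_\CC$. Conjugation by $g\in\exp\fh_\CC$ preserves $E_\CC$, since $[\fh,E]\subseteq\fh$. So $E_\CC$ is stable under $h=g^{-1}h_0g$, and by (A) the space $E$ is a mixed Hodge sub-structure of $\End(V)$.

We claim that $E$ is stable under $\Galmot(M)$. The image of the sum map
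\[
\sigma:\Hom(V/\W_{-1},V)\oplus\Hom(V,\W_{-2})\longrightarrow\End(V)
\]
consists of the block matrices supported on the first column and the last row. It contains $E$, as $D-1=\diag(-1,0,1)$. Now $\sigma$ is the realization of a morphism of $\cT$ whose source is isomorphic to the 1-motive $M^n\oplus M^{*s}$. By (B), $\sigma^{-1}(E)$ comes from a sub-1-motive. It is therefore stable under $\Galmot(M)$, and so is its image $E$.

Consequently $[D,\fu]\subseteq E\cap\fn=\fb\oplus Z$, and \eqref{eq:adD} gives $\fu\subseteq\fb\oplus Z$.
\end{proof}

\begin{lemma}\label{lem:lower}
$\fu\supseteq\fh$.
\end{lemma}

\begin{proof}
Differentiating $z\mapsto h(z,z)$, we see that $\fg_\CC$ contains the matrix \eqref{eq:key}:
\[
g^{-1}Dg=D+g^{-1}[D,g]=D+g^{-1}\cdot(p,q,2\theta+qp)=D+(p,q,2\theta).
\]
Thus the rational affine subspaces $\fg$ and $D+\fh$ of $\End(V)$ have a common complex point. So they have a common rational point $D+\nu$, with $\nu\in\fh$, and by subtraction
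\begin{equation}\label{eq:nu}
(p,q,2\theta)-\nu\in\fu_\CC .
\end{equation}

Let $\fb'\subseteq\fb$ be the image of $\fu$ in $\fn/\fn_2=\fn_1$. Conjugation by $h$ preserves $\fu_\CC$, and conjugation by $g$ is trivial on $(\fn/\fn_2)_\CC$. So $\fb'_\CC$ is stable under $h_0$, that is $\fb'=\HH_1(B')$ for an abelian sub-variety $B'$ of $B$. By \eqref{eq:nu} the real vector $(p,q)$ lies in $\fn_1+\fb'_\RR$, so $B'$ contains a positive multiple of $(P,Q)$. The minimality of $B$ gives $\fb'=\fb$.

Since $\fn_2$ is central in $\fn$, it follows that $[\fh,\fh]=[\fb,\fb]=[\fu,\fu]\subseteq\fu$. In particular $[\nu,\fu]\subseteq\fu$. We also have $[D+\nu,\fu]\subseteq\fu$, because $\fu$ is an ideal of $\fg$. Hence $[D,\fu]\subseteq\fu$, and by \eqref{eq:adD} the space $\fu$ is the sum of its intersections with $\fn_1$ and $\fn_2$:
\[
\fu=\fb\oplus Y\qquad\text{with}\qquad[\fb,\fb]\subseteq Y\subseteq Z .
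\]
The corner of \eqref{eq:nu} now gives $\theta\in\fn_2+Y_\CC$. So $Y$ satisfies \eqref{eq:Z}, and the minimality of $Z$ gives $Y=Z$.
\end{proof}

This completes the proof of Theorem \ref{thm:UR}.

\begin{remark}
\begin{enumerate}
\item The Hodge structure $\fu=\sigma^{-1}(\fh)/\ker\sigma$ has graded pieces $\HH_1(B)$ and $\HH_1(Z(1))$. By (B) it comes from a sub-quotient of $M^n\oplus M^{*s}$, which is up to isogeny an extension of $B$ by $Z(1)$. Thus the description of $\Lie\UR(M)$ as a semi-abelian variety is here a consequence of the theorem.
\item The result does not depend on $\cT$, so $\Galmot(M)$ and $\MT(M)$ have the same unipotent radical (compare \cite{J}, \cite{E}). For Nori motives, Andr\'e \cite[Theorem 1.2.1]{A} proves that the two groups are equal, so the case of $\MT(M)$ covers that setting too.
\item The group $\UR(M)=\exp\fh$ consists of the matrices $1+(x,y,z)$ with $(x,y)\in\fb$ and $z-\frac12yx\in Z$.
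\end{enumerate}
\end{remark}

\section{Example: deficient 1-motives}

Take $n=s=1$. Assume that $\ZZ P$ is Zariski dense in $A$ and that $Q=\varphi(P)$ for a homomorphism $\varphi:A\to A^*$. Then $B\cong A$ is the graph of $\varphi$, we have $\beta_{1,1}=\varphi$, and $2\theta=2\tau-\langle p,\varphi p\rangle$. By Theorem \ref{thm:UR}, $\dim\UR(M)=2\dim A+1$ unless
\[
\varphi+\varphi^t=0\qquad\text{and}\qquad\tau\in\tfrac12\langle p,\varphi p\rangle+\QQ .
\]
In that case $\UR(M)$ is the commutative group of the matrices $1+\big(x,\varphi x,\frac12\langle x,\varphi x\rangle\big)$ with $x\in H$, and it has dimension $2\dim A$. This is the Hodge theoretic form of the deficiency discovered by Jacquinot and Ribet \cite{JR}; see also \cite{Br} and \cite{BE}.

\end{document}
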